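\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\hat\Theta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Stein's paradox in vector autoregressions begins in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1956, Stein showed that least squares in a Gaussian regression with fixed design can be uniformly improved once there are three unknown coefficients. Shrinkage has since become routine for the vector autoregression
\[
y_t=\Theta y_{t-1}+\eps_t,\qquad y_t\in\R^d,
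\]
but Stein's argument does not apply when every regressor is a past response. We determine when least squares is admissible in this model, for each fixed sample size above an explicit bound and with $\Theta$ unrestricted. Under prediction loss, it is admissible if and only if $d\le2$. The critical quantity is thus the number of series, and not the number $d^2$ of coefficients: a bivariate system has four coefficients and no Stein effect. Under squared error loss, we prove admissibility for $d\le 2$ and inadmissibility for $d\ge4$. The improvement comes from the set of large, nearly nilpotent coefficient matrices, which supports a transient diffusion from dimension three onwards.
\end{abstract}

\section{Introduction}

Can one always do better than least squares when fitting a vector autoregression? We study this question for the model
\begin{equation}\label{model}
y_0=0,\qquad y_t=\Theta y_{t-1}+\eps_t\quad(t=1,\dots,n),
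\end{equation}
where the $\eps_t$ are independent $N(0,I_d)$ vectors and $\Theta$ is an arbitrary real $d\times d$ matrix.

For fixed regressors the answer is classical. Least squares is admissible with one or two coefficients and inadmissible with three or more \cite{stein56,js}. Inadmissibility persists for independent Gaussian regressors \cite{baranchik}. For autoregressions, shrinkage has been standard practice since the 1980s \cite{litterman}, and it remains an active subject \cite{gcs}. The closest work that we know of is due to Hansen. In \cite{hansen16} he constructs Stein-type estimators for vector autoregressions and finds large gains by simulation. In \cite{hansen14} he shows numerically that shrinkage improves the minimax risk in the scalar local-to-unity limit. These results do not give exact domination at a fixed sample size, and they leave two questions unanswered:
\begin{enumerate}[(i)]
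\item Is there an estimator in \eqref{model} whose risk is below that of least squares for every $\Theta$?
\item If so, how large must $d$ be?
\end{enumerate}
The difficulty is that \eqref{model} is a curved exponential family with no location parameter. We cannot condition on the regressors. Moreover, Stein's integration by parts in $\eps_t$ produces powers of the unknown $\Theta$, so it does not give an unbiased estimate of risk.

Some notation is needed. Put
\[
R=\sum_{t=1}^n y_{t-1}y_{t-1}^\top,\qquad \hT=\Bigl(\sum_{t=1}^n y_ty_{t-1}^\top\Bigr)R^{-1}.
\]
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|A\|_W^2=\tr(AWA^\top)$. An estimator $A=A(y)$ has loss $\|A-\Theta\|_W^2$, with one of two choices of $W$. The choice $W=R$ gives the \emph{prediction loss}
\[
\sum_{t=1}^n|Ay_{t-1}-\Theta y_{t-1}|^2,
\]
which is Stein's loss for the vector of conditional means. The choice $W=I$ gives \emph{squared error loss}. An estimator is admissible if no other has risk at most as large for all $\Theta$ and smaller for some $\Theta$. Throughout, $C$ denotes a positive constant depending only on $n$ and $d$.

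We draw on three established methods:
\begin{enumerate}
\item the characterization of admissibility by approximating priors \cite{blyth,stein55,farrell};
\item the link between admissibility and recurrence, found by Brown \cite{brown} for a normal mean and extended, as a sufficient condition, by Eaton \cite{eaton};
\item the representation of negative moments as integrals of a Laplace transform \cite{cressie}, applied to quadratic functionals of Gaussian diffusions in \cite[Proposition 1]{erz}.
\end{enumerate}
Brown's theorem does not cover \eqref{model}, and Eaton's criterion cannot prove inadmissibility. The main new step is therefore a lower bound for the Bayes regret of $\hT$ by a degenerate Dirichlet form in the Schur coordinates of $\Theta$.

Our results are as follows.
\begin{enumerate}
\item Under prediction loss, $\hT$ is inadmissible for $d\ge3$ and $n\ge7d+3$ (Theorem \ref{thm:inad}).
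\item Under either loss, $\hT$ is admissible for $d\le2$ and $n\ge56$ (Theorem \ref{thm:adm}). Together, these two results answer (i) and (ii) for prediction loss.
\item Under squared error loss, $\hT$ is inadmissible for $d\ge4$ and $n\ge7d+3$ (Theorem \ref{thm:inad}). We do not decide the case $d=3$ for this loss.
\end{enumerate}

\section{Quadratic functionals and Bayes risks}

We begin by bounding the inverse of the quadratic functional $R$.

\begin{lemma}\label{lem:neg}
Let $n\ge d+17$ and $\kappa=(n-d-1)/2$. For every $\Theta$,
\[
\bigl(E_\Theta\|R^{-1}\|^4\bigr)^{1/4}\le C\bigl(E_\Theta\|R\|^{(d-1)/2}\bigr)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
Given the past, $h^\top y_t$ is normal with variance $|h|^2$. Conditioning successively on $t=n-1,\dots,1$ gives
\[
E_\Theta e^{-h^\top Rh/2}\le(1+|h|^2)^{-(n-1)/2}.
\]
Hence $\int_{\R^d}|h|^{n-d-2}e^{-h^\top Rh/2}\,dh$ has expectation at most $C$. By Jensen's inequality for the law $N(0,R^{-1})$, this integral is at least
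\[
(\det R)^{-1/2}\|R^{-1}\|^{\kappa-1/2}\ge\|R\|^{-(d-1)/2}\|R^{-1}\|^{\kappa}.
\]
Cauchy--Schwarz now gives $E_\Theta\|R^{-1}\|^{\kappa/2}\le C(E_\Theta\|R\|^{(d-1)/2})^{1/2}$, and $\kappa/2\ge4$.
\end{proof}

From now on $n\ge d+17$, as is the case in both theorems. Write $\eps=(\eps_1,\dots,\eps_n)$. Least squares is an orthogonal projection, so $\|\hT-\Theta\|_R\le|\eps|$. By Lemma \ref{lem:neg}, the risk of $\hT$ is locally bounded under both losses.

Let $\varphi_R$ be the density of a $d\times d$ matrix with independent $N(0,R^{-1})$ rows. The likelihood factors as
\[
p_\Theta(y)=m(y)\,\varphi_R(\hT-\Theta),\qquad m(y)=\int p_\Theta(y)\,d\Theta .
\]
For a finite, compactly supported prior $\pi$, put $v(\vartheta,R)=\int\varphi_R(\vartheta-\Theta)\,\pi(d\Theta)$. The marginal density of $y$ is $m\,v$, and the Bayes estimator under either loss is $\hT+(\nabla v)R^{-1}/v$. Here $\nabla$ acts on $\vartheta$, and everything is evaluated at $(\hT,R)$. The \emph{regret} $\Delta(\pi)$, which is the Bayes risk of $\hT$ less the minimal Bayes risk, is therefore
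\begin{equation}\label{regret}
\Delta(\pi)=\int m\,\cE\,dy=\int E_\Theta[\cE]\,d\Theta,\qquad \cE=\frac{\|(\nabla v)R^{-1}\|_W^2}{v}.
\end{equation}
We shall also use the measure
\[
\mu(d\Theta,d\Theta',dy)=m(y)\,\varphi_R(\hT-\Theta)\,\varphi_R(\hT-\Theta')\,d\Theta\,d\Theta'\,dy,
\]
which is symmetric in $\Theta$ and $\Theta'$. Under $\mu$, the matrix $\Theta$ has Lebesgue measure, $y$ is drawn from $p_\Theta$, and $\Theta'$ is then drawn from $\varphi_R(\hT-\cdot)$.

The next proposition contains the forms of the criteria of \cite{blyth,eaton} and \cite{stein55,farrell} that we need.

\begin{proposition}\label{prop:crit}
\begin{enumerate}[(a)]
\item Suppose that there are compactly supported functions $0\le G\le1$, equal to $1$ on the unit ball, for which
\[
\mathcal I(G)=\int\|\Theta-\Theta'\|_W^2\,\{G(\Theta)-G(\Theta')\}^2\,d\mu
\]
is arbitrarily small. Then $\hT$ is admissible.
\item Suppose that, for some $\gamma>0$, we have $\Delta(\pi)\ge\gamma\,\pi\{0\}$ for all finitely supported $\pi$. Then some estimator has strictly smaller risk than $\hT$ at every $\Theta$.
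\end{enumerate}
\end{proposition}

\begin{proof}
If $A$ has risk nowhere above that of $\hT$, the parallelogram law shows that the risk of $(A+\hT)/2$ is below that of $\hT$ by at least
\begin{equation}\label{mid}
\tfrac14E_\Theta\|A-\hT\|_W^2 .
\end{equation}

(a) Take $\pi=G^2\,d\Theta$. Let $\mathbb E$ denote expectation under $\mu$ given $y$, and put $G'=G(\Theta')$. Then
\[
\Delta(\pi)=\int m\,\frac{\|\mathbb E[(\Theta-\hT)G^2]\|_W^2}{\mathbb E G^2}\,dy,\qquad
\mathbb E[(\Theta-\hT)G^2]=\tfrac12\mathbb E[(\Theta-\Theta')(G-G')(G+G')].
\]
Cauchy--Schwarz gives $\Delta(\pi)\le\mathcal I(G)$. So the integral of \eqref{mid} over the unit ball is at most $\mathcal I(G)$, and hence is zero. Thus $A=\hT$ almost everywhere.

(b) Let $\Gamma_\Theta(g)$ be the risk of $\hT+g$ less that of $\hT$. For a finite set $F\ni0$ and $\eta>0$, consider
\[
\mathcal C_{F,\eta}=\{g:\ \Gamma_\Theta(g)\le\eta-\gamma1_{\{\Theta=0\}}\text{ for all }\Theta\in F\}.
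\]
Each $\Gamma_\Theta$ is convex. If $\mathcal C_{F,\eta}$ were empty, separation in $\R^F$ would give a probability $\pi$ on $F$ with
\[
-\Delta(\pi)=\inf_g\int\Gamma_\Theta(g)\,d\pi\ge\eta-\gamma\,\pi\{0\},
\]
contrary to the hypothesis. In the Hilbert space with squared norm $E_0\|g\|_W^2$, the sets $\mathcal C_{F,\eta}$ are convex and bounded. They are closed by Fatou's lemma, since all the laws $p_\Theta$ are equivalent. They are therefore weakly compact, and they have the finite intersection property. A common point $g$ satisfies $\Gamma_\Theta(g)\le0$ for all $\Theta$ and is not zero. Now apply \eqref{mid}.
\end{proof}

\section{One or two series}

\begin{theorem}\label{thm:adm}
If $d\le2$ and $n\ge56$, then $\hT$ is admissible under both losses.
\end{theorem}

\begin{proof}
Let $\rho$ and $\rho'$ be the spectral radii of $\Theta$ and $\Theta'$. Take $r\ge2$ and $L=r^{10}$, and put
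\[
G(\Theta)=\chi(\rho/r)\,\chi(|\Theta|/L),\qquad \chi(u)=\min\{1,(2-u)_+\}.
\]
We show that $\mathcal I(G)\to0$ as $r\to\infty$.

\medskip\noindent
(i) \emph{Volume.} For $\sigma\ge1$,
\begin{equation}\label{vol}
\operatorname{vol}\{\rho\le2\sigma,\ |\Theta|\le2L\}\le C\sigma^3L .
\end{equation}
This is clear for $d=1$. For $d=2$, write
\[
\Theta=\begin{pmatrix}u_0+u_1&u_2+u_3\\u_2-u_3&u_0-u_1\end{pmatrix},
\]
with eigenvalues $u_0\pm(u_1^2+u_2^2-u_3^2)^{1/2}$. On the set in question, $|u_0|\le2\sigma$, $|u_3|\le2L$ and $|u_1^2+u_2^2-u_3^2|\le4\sigma^2$. The last condition confines $(u_1,u_2)$ to a region of area at most $8\pi\sigma^2$.

\medskip\noindent
(ii) \emph{Moments.} Put $D=\|\Theta-\Theta'\|_R$ and $\Lambda=1+\|R^{-1}\|$. Both $|\Theta-\Theta'|^2$ and $\|\Theta-\Theta'\|_W^2$ are at most $\Lambda D^2$. Given $\Theta$, the variable $D$ is at most $|\eps|$ plus a $\chi_{d^2}$ variable, so all its moments are bounded uniformly in $\Theta$.

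Suppose that $|\Theta|\le2L$ and $\rho\le2\sigma$, where $\sigma\ge r$. The complex Schur form gives $\|\Theta^j\|\le CL\sigma^j$ for $j\le n$. For $d=2$, Lemma \ref{lem:neg} then yields
\begin{equation}\label{Lam}
(E_\Theta\Lambda^4)^{1/4}\le C(L\sigma^n)^{2/(n-3)}\le C\sigma^3 .
\end{equation}
For $d=1$ the left side is bounded.

\medskip\noindent
(iii) \emph{A large root is almost determined by the data.} Suppose that $|\Theta|,|\Theta'|\le2L$ and $\rho\ge2$. Choose $u^*\Theta=\lambda u^*$ with $|u|=1$ and $|\lambda|=\rho$. As in the classical analysis of explosive models \cite{anderson}, put $Z=\sum_{t=1}^n\lambda^{1-t}u^*\eps_t$. Then
\[
|u^*y_t-\lambda^{t-1}Z|\le|\eps|\qquad(1\le t\le n).
\]
The real or the imaginary part of $Z$ is normal with variance at least $1/2$, so $E_\Theta|Z|^{-3/4}\le C$.

Let $q(z)=z^2+c_1z+c_0$ be the characteristic polynomial of $\Theta'$, multiplied by $z$ if $d=1$. The residuals $\eps_t'=y_t-\Theta'y_{t-1}$ satisfy $|\eps'-\eps|=D$. By the Cayley--Hamilton theorem,
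\[
y_n+c_1y_{n-1}+c_0y_{n-2}=\eps_n'+(\Theta'+c_1I)\eps_{n-1}' .
\]
Applying $u^*$ gives $|\lambda^{n-3}Zq(\lambda)|\le CL^2(|\eps|+D)$. Since $|q(\lambda)|\ge(\rho-\rho')_+^2$, we obtain
\begin{equation}\label{root}
(\rho-\rho')_+\le CL\rho^{(3-n)/2}(|\eps|+D)^{1/2}|Z|^{-1/2}.
\end{equation}

\medskip\noindent
(iv) \emph{The energy.} By symmetry it suffices to integrate over $\{G(\Theta)>G(\Theta')\}$. On this set,
\[
G(\Theta)-G(\Theta')\le1_{\{\rho\le2r,\,|\Theta|\le2L\}}\frac{|\Theta-\Theta'|}{L}
+1_{\{\rho'>r,\ |\Theta|,|\Theta'|\le2L\}}\min\{1,(\rho'-\rho)_+\}.
\]
By \eqref{vol} and \eqref{Lam}, the first term contributes at most
\[
Cr^3L\cdot r^6L^{-2}=C/r
\]
to $\mathcal I(G)$. In the second term, exchange $\Theta$ and $\Theta'$, and split the range of $\rho$ into the intervals $(\sigma,2\sigma]$ with $\sigma=2^jr$, $j\ge0$. Use $\min(1,u)^2\le u$, then \eqref{vol}--\eqref{root}, and H\"older's inequality with exponents $4$, $3/2$ and $12$. One interval contributes at most
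\[
C\sigma^3L\cdot\sigma^3\cdot L\sigma^{(3-n)/2}\le C\sigma^{(55-n)/2}.
\]
Summing, $\mathcal I(G)\le Cr^{-1/2}$, and Proposition \ref{prop:crit}(a) applies.
\end{proof}

\begin{remark}
Step (iii) says that the explosive region is almost cut off from the rest of the parameter space. By \eqref{vol}, what remains is effectively one-dimensional at infinity. This is why four coefficients do not produce a Stein effect.
\end{remark}

\section{Three or more series}

\begin{theorem}\label{thm:inad}
Let $n\ge7d+3$. Under prediction loss with $d\ge3$, and under squared error loss with $d\ge4$, there is an estimator whose risk is strictly smaller than that of $\hT$ at every $\Theta$.
\end{theorem}

We shall verify the hypothesis of Proposition \ref{prop:crit}(b). As the integrand in \eqref{regret} is nonnegative, we may restrict $\Theta$, and also the noise $\eps$, to sets of our choice.

\subsection{Nearly nilpotent matrices}

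Let $E_{ij}$ be the matrix units and $N=E_{12}+E_{23}$. For an upper triangular matrix $T$, put
\[
a=T_{23},\qquad b=T_{12},\qquad s=\operatorname{diag}(ab,a,1,\dots,1),\qquad\tilde T=s^{-1}Ts .
\]
Given a small $\delta>0$, let $\cT$ consist of the upper triangular $T$ such that
\begin{itemize}
\item $a>1/\delta$ and $b>1$;
\item every entry of $\tilde T-N$ has modulus less than $\delta$;
\item $T_{11},\dots,T_{dd}$ lie in $d$ fixed, disjoint, nondegenerate closed subintervals of $(0,\delta)$.
\end{itemize}
In particular, $T_{13}$ ranges over $(-\delta ab,\delta ab)$.

Let $y$ be generated by $\Theta=T$ and put $\tilde y_t=s^{-1}y_t$, so that $\tilde y_t=\tilde T\tilde y_{t-1}+s^{-1}\eps_t$. Define
\[
\tilde R=\sum_{t=1}^n\tilde y_{t-1}\tilde y_{t-1}^\top,\qquad
\tilde M=\sum_{t=1}^n\eps_t\tilde y_{t-1}^\top,\qquad
\Sigma=\sum_{t=1}^n\eps_t\eps_t^\top,\qquad H=\tilde R^{-1}.
\]
The first three are polynomials in $(\eps,\tilde T,s^{-1})$, and
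\begin{equation}\label{scaled}
R^{-1}=s^{-1}Hs^{-1},\qquad \hT=T+\tilde MHs^{-1}.
\end{equation}
Below, a function of $\eps$ is called $O(K)$ if it and its derivatives of each fixed order are bounded by a constant times $K$, uniformly in $T\in\cT$. We write $VF$ for the derivative of $F$ along a vector field $V$.

\begin{lemma}\label{lem:fields}
There are $\delta>0$ and a ball $\cB\subset\R^{nd}$ on which the following hold for all $T\in\cT$. First, $H=O(1)$. Second, if $P=P^\top$ and $Q$ are matrix functions that are $O(1)$, then there is a vector field $V$ with
\[
V\tilde R=P,\qquad V\tilde M=Q,\qquad V=O(a^2).
\]
If $P=0$, one can take $V=O(a)$.
\end{lemma}

\begin{proof}
(i) Consider the limiting values $\tilde T=N$ and $s^{-1}=\operatorname{diag}(0,0,1,\dots,1)$. Then
\[
\tilde y_t=(\eps_{t-2,3},\ \eps_{t-1,3},\ \eps_{t,3},\ \eps_{t,4},\dots,\eps_{t,d})^\top,
\]
where $\eps_t=0$ for $t\le0$. The entries of $\tilde M$ and of the upper triangle of $\Sigma$ are distinct members of the family
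\[
c_{il}(k)=\sum_t\eps_{t,i}\eps_{t-k,l},\qquad 0\le k\le3 .
\]
Let $\eps^0$ have $\eps^0_{7l-6,l}=1$ for $1\le l\le d$ and $\eps^0_{n-2,3}=1$, with all other entries zero. These impulses are at least seven time steps apart. So at $\eps^0$ the coordinate $\eps_{7l-6+k,i}$ moves $c_{il}(k)$ to first order, and no other member of the family, where $c_{il}(0)$ is identified with $c_{li}(0)$. It does not move $\tilde y_n$, whose entries are separate coordinates at the last three times. Hence the map
\[
\Psi:\eps\mapsto(\tilde M,\Sigma,\tilde y_n)
\]
has a surjective differential at $\eps^0$. Also $\tilde R\succeq I$ and $\tilde y_{n,1}=1$ there.

By continuity and compactness, we may choose $\delta$ and a ball $\cB$ about $\eps^0$ on which $H=O(1)$, $\tilde y_{n,1}\ge1/2$, and $d\Psi$ has a right inverse that is $O(1)$.

\medskip\noindent
(ii) Summing $y_ty_t^\top=(Ty_{t-1}+\eps_t)(Ty_{t-1}+\eps_t)^\top$ over $t$ and rescaling gives
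\begin{equation}\label{lyap}
\tilde R-\tilde T\tilde R\tilde T^\top=\tilde T\tilde M^\top s^{-1}+s^{-1}\tilde M\tilde T^\top+s^{-1}\Sigma s^{-1}-\tilde y_n\tilde y_n^\top .
\end{equation}
Put
\[
K=P-\tilde TP\tilde T^\top-\tilde TQ^\top s^{-1}-s^{-1}Q\tilde T^\top,
\]
and define $z\in\R^d$ by
\[
z_1=-\frac{K_{11}}{2\tilde y_{n,1}},\qquad z_j=-\frac{K_{1j}+z_1\tilde y_{n,j}}{\tilde y_{n,1}}\quad(j\ge2).
\]
The symmetric matrix $S=s(K+z\tilde y_n^\top+\tilde y_nz^\top)s$ then has zero first row and column. Hence $S=O(a^2)$. If $P=0$, then $K_{ij}=O(1/s_i+1/s_j)$ and $z_j=O(1/s_j)$. In that case $S_{ij}=O(s_i+s_j)$ for $i,j\ge2$, and so $S=O(a)$.

Let $V$ be the image of $(Q,S,z)$ under the right inverse of $d\Psi$. Differentiating \eqref{lyap} along $V$ shows that $Y=V\tilde R-P$ satisfies $Y=\tilde TY\tilde T^\top$. The spectral radius of $\tilde T$ is less than one, so $Y=0$.
\end{proof}

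\subsection{A Dirichlet form below the regret}

Fix a smooth function $w_0\ge0$, not identically zero, with compact support in the interior of $\cB$. Put $w=w_0^6$, so that $w$ and its derivatives up to order three are bounded by $C\sqrt w$. For a nonzero, finitely supported prior $\pi$, define
\[
U(T)=\int w(\eps)\,v(\hT,R)\,d\eps ,
\]
where $(\hT,R)$ is computed from the path generated by $T$ and $\eps$.

\begin{lemma}\label{lem:grad}
Let $T\in\cT$, $i\in\{1,2\}$ and $j>i$. Under prediction loss,
\begin{equation}\label{grad}
\Bigl|\frac{\partial\sqrt U}{\partial T_{ij}}\Bigr|^2\le Cs_j^2\,E_T[\cE].
\end{equation}
Under squared error loss, the same holds if $a\le2/\delta$.
\end{lemma}

\begin{proof}
Freeze the scaling matrix $s$ at the point under consideration. Put $D_{kl}=s_l^{-1}\partial/\partial\vartheta_{kl}$, and let $Dv$ be the matrix with entries $D_{kl}v$. By \eqref{scaled},
\[
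(\nabla v)R^{-1}=(Dv)Hs^{-1}.
\]
The Gaussian density satisfies the heat equation in its covariance. Thus, along any variation of $(\hT,R)$,
\begin{equation}\label{heat}
\dot v=\sum_{k,l}(\dot\hT s)_{kl}D_{kl}v+\frac12\sum_{k,p,q}\dot H_{pq}D_{kp}D_{kq}v ,
\end{equation}
and the same is true of each $\vartheta$-derivative of $v$.

Let $V_{kl}=O(a)$ be the field of Lemma \ref{lem:fields} for $P=0$ and $Q=E_{kl}\tilde R$. By \eqref{scaled}, it fixes $R$, and it acts as $D_{kl}$ on every function of $(\hT,R)$.

\medskip\noindent
(i) Differentiate with respect to $T_{ij}$, holding $\eps$ fixed. The derivative of $\tilde T$ is $(s_j/s_i)E_{ij}$. Therefore
\[
\dot H=O(s_j/s_i),\qquad \dot\hT s=s_jE_{ij}+O(s_j/s_i).
\]
In \eqref{heat}, write $D_{kp}D_{kq}v=V_{kp}(D_{kq}v)$ and integrate by parts in $\eps$. This costs a factor $a\le s_i$. We obtain
\begin{equation}\label{ibp}
\frac{\partial U}{\partial T_{ij}}=\sum_{k,l}\int w_{kl}\,D_{kl}v\,d\eps ,
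\end{equation}
where each $w_{kl}$ is a linear combination of $w$ and its first derivatives, with coefficients that are $O(s_j)$.

\medskip\noindent
(ii) For $W=R$ we have $v\cE=\tr\{(Dv)H(Dv)^\top\}\ge|Dv|^2/C$ on $\cB$. Since $|w_{kl}|\le Cs_j\sqrt w$, Cauchy--Schwarz gives
\[
\Bigl|\frac{\partial U}{\partial T_{ij}}\Bigr|^2\le Cs_j^2\,U\int_\cB\cE\,d\eps .
\]
The density of $\eps$ is bounded below on $\cB$, so \eqref{grad} follows.

\medskip\noindent
(iii) For $W=I$ we have $v\cE\ge\sum_kh_k^2$, where $h_k=\sum_pH_{p3}D_{kp}v$. We recover all of $Dv$ from the $h_k$.

Given $l$, let $J=E_{l3}+E_{3l}$ if $l\ne3$, and $J=E_{33}$ if $l=3$. Let $X$ be the field of Lemma \ref{lem:fields} for $P=-\tilde RJ\tilde R$ and $Q=\tilde MHP$. Then $XH=J$ and $X\hT=0$. By \eqref{heat},
\[
D_{kl}v=Xh_k-\frac12\sum_{k',p,q}J_{pq}V_{k'p}V_{k'q}h_k .
\]
When $a\le2/\delta$, all these fields are $O(1)$. Substitute in \eqref{ibp} and integrate by parts at most twice more. Only derivatives of $w$ up to order three occur, so
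\[
|\partial U/\partial T_{ij}|\le Cs_j\sum_k\int\sqrt w\,|h_k|\,d\eps .
\]
We conclude as in (ii).
\end{proof}

For an orthogonal matrix $O$, let $f_O=\sqrt U$ be formed from the image of $\pi$ under $\Theta\mapsto O^\top\Theta O$. The model and both losses are orthogonally invariant. Hence \eqref{grad} holds for $f_O$, with $E_{OTO^\top}[\cE]$ on the right.

The real Schur map $(O,T)\mapsto OTO^\top$ has Jacobian proportional to $\prod_{i<j}|T_{ii}-T_{jj}|$ with respect to Haar and Lebesgue measure \cite{edelman}. On $\cT$ this Jacobian is bounded below, and the map is at most $2^d$ to one. So for $g\ge0$,
\[
\int dO\int_\cT g(OTO^\top)\,dT\le C\int g(\Theta)\,d\Theta .
\]
Combining this with \eqref{regret} and Lemma \ref{lem:grad}, we get
\begin{equation}\label{energy}
\int dO\int_\cT\ \sum_{i\le2,\ j>i}s_j^{-2}\Bigl|\frac{\partial f_O}{\partial T_{ij}}\Bigr|^2dT\le C\Delta(\pi).
\end{equation}
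Under squared error loss, the inner integral is restricted to $a\le2/\delta$.

We need two further facts. First, $U(T)\le CE_T[v]$, and $\int E_\Theta[v]\,d\Theta=\int m\,v\,dy$ is the total mass of $\pi$. Therefore
\begin{equation}\label{L2}
\int dO\int_\cT f_O^2\,dT<\infty .
\end{equation}
Second, $v\ge\pi\{0\}\varphi_R(\hT)$. So for every bounded $\mathcal K\subset\cT$ there is $\gamma_{\mathcal K}>0$, independent of $\pi$ and $O$, such that
\begin{equation}\label{low}
f_O^2\ge\gamma_{\mathcal K}\,\pi\{0\}\quad\text{on }\mathcal K .
\end{equation}

\subsection{Transience}

In the coordinates $(a,b,x)=(T_{23},T_{12},T_{13})$, the form in \eqref{energy} describes a planar Brownian motion $(a,x)$, together with a third coordinate $b$ whose diffusion coefficient is $1/a$. The next lemma shows that this slow third coordinate is enough for transience. Its proof follows the idea of sending a flow of finite energy to infinity \cite{lyons}.

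\begin{lemma}\label{lem:cap}
Let $\Omega=\{(a,b,x):a>1/\delta,\ b>1,\ 0<x<\delta ab\}$. There is a bounded set $\mathcal K_0\subset\Omega$ such that every nonnegative $f\in C^1(\Omega)\cap L^2(\Omega)$ satisfies
\[
\inf_{\mathcal K_0}f^2\le C\cD,\qquad \cD=\int_\Omega\bigl(f_a^2+f_x^2+a^{-2}f_b^2\bigr)\,da\,db\,dx .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be uniform on $(\delta/2,\delta)$. For $k\ge0$, let $\xi_k$ be uniform on $(0,2^k)$ and independent of $\eta$. Put
\[
a_k=e^{\xi_k}/\delta,\qquad x_k=4^k\eta a_k .
\]
The pair $(a_k,x_k)$ has density at most $C8^{-k}a^{-2}$, and $x_k$ has density at most $2^{-k}/x$. For $b>4^k$ define $\phi_k(b)=Ef(a_k,b,x_k)$. Let $I_k=(4^k,2\cdot4^k)$, and let $m_k$ and $m_k'$ be the averages of $\phi_k$ over $I_k$ and $I_{k+1}$.

\medskip\noindent
(i) \emph{Changing $b$.} By Cauchy--Schwarz and the first density bound,
\[
|m_k-m_k'|^2\le C4^k\int_{4^k}^{8\cdot4^k}E\,f_b(a_k,b,x_k)^2\,db\le C2^{-k}\cD .
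\]

\medskip\noindent
(ii) \emph{Changing $(a,x)$.} Fix $b\in I_{k+1}$, and let $\mathcal H(b)$ be the integral of $f_a^2+f_x^2$ over that slice of $\Omega$. For $l=k$ and $l=k+1$, move from $(a_l,x_l)$ to $(4^la_l,x_l)$ with $x$ fixed. The segment lies in the slice and has length at most $2x_l/\delta$. By Cauchy--Schwarz and the second density bound, the mean square change in $f$ is at most $C\mathcal H(b)$.

The two end points lie on the ray $x=\eta a$, and their values of $\log a$ differ by at most $C2^k$. The squared change in $f$ between them is thus at most
\[
C2^k\int_{1/\delta}^\infty(f_a^2+f_x^2)(a,b,\eta a)\,a\,da .
\]
Since $dx=a\,d\eta$, the mean of this is at most $C2^k\mathcal H(b)$. Hence $|\phi_k(b)-\phi_{k+1}(b)|^2\le C2^k\mathcal H(b)$. Averaging over $I_{k+1}$ gives
\[
|m_k'-m_{k+1}|^2\le C2^{-k}\cD .
\]

\medskip\noindent
(iii) We have $m_k^2\le C32^{-k}\int_\Omega f^2\to0$. Summing the bounds in (i) and (ii) therefore yields $m_0\le C\sqrt\cD$. Finally, $m_0$ is an average of $f$ over a fixed bounded set.
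\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inad}]
(i) \emph{Prediction loss, $d\ge3$.} Fix $O$ and all entries of $T$ other than $(a,b,x)$. Take the diagonal entries in their prescribed intervals and the remaining entries in $(-\delta,\delta)$. The resulting slice of $\cT$ contains $\Omega$. By \eqref{L2}, $f_O\in L^2(\Omega)$ on almost every slice. Lemma \ref{lem:cap} and \eqref{low} then give $\pi\{0\}\le C\cD$ on almost every slice. As $s_2=a$ and $s_3=1$, integrating over the slices and using \eqref{energy} gives
\[
\pi\{0\}\le C\Delta(\pi).
\]

\medskip\noindent
(ii) \emph{Squared error loss, $d\ge4$.} Fix $O$ and all entries of $T$ other than $(T_{12},\dots,T_{1d})$, with $1/\delta<a<2/\delta$. Then $s_j\le C$ for $j\ge2$, and the slice contains the truncated cone
\[
\{\tau(1,\omega):\ \tau>1,\ \omega\in(-1,1)^{d-2}\},
\]
whose volume element is $\tau^{d-2}\,d\tau\,d\omega$. By \eqref{L2}, $\liminf_{\tau\to\infty}f_O=0$ along almost every ray. On such a ray,
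\[
f_O^2\big|_{\tau=2}\le\int_2^\infty\tau^{2-d}\,d\tau\int_2^\infty|\partial_\tau f_O|^2\,\tau^{d-2}\,d\tau ,
\]
and the first factor is finite because $d\ge4$. Integrating over $\omega$ and the slices, \eqref{low} and \eqref{energy} again give $\pi\{0\}\le C\Delta(\pi)$.

In both cases, Proposition \ref{prop:crit}(b) completes the proof.
\end{proof}

\begin{remark}
The domination in Theorem \ref{thm:inad} holds simultaneously for stable, unit-root and explosive systems. It therefore holds on any smaller parameter space. Theorem \ref{thm:adm}, in contrast, concerns the unrestricted parameter space.
\end{remark}

\begin{remark}
The dominating estimator is obtained by weak compactness, and we give no formula for it. The bounds on $n$ have not been optimized. The proof of Theorem \ref{thm:inad} uses the known noise covariance and the single lag. For squared error loss with $d=3$, the argument of Lemma \ref{lem:cap} would need \eqref{grad} for unbounded $a$, which we have not proved.
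\end{remark}

\end{document}
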